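\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\title[Interpolation and points on curves]{Interpolation in Function Fields and Points on Polynomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{function field, polynomial curves, small boxes, Lagrange interpolation}
\subjclass[2020]{11T06, 11T55, 11D79}

\begin{document}

\begin{abstract}
Bagshaw and Kerr bounded the number of points on a polynomial curve $y\equiv f(x) \Mod{F}$ in a small box of $\F_q[T]^2$. Their proof combines the geometry of numbers with function field versions of Vinogradov's mean value theorem and of the Bombieri--Pila theorem. We give a short proof which uses only Lagrange interpolation, the Vandermonde determinant and the pigeonhole principle. It also removes the restriction on the characteristic, and replaces the factors $q^{o(m)}$ in their bound by explicit ones.
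\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $f$ be a polynomial of degree $d$. A much studied problem asks how many solutions the congruence
\begin{equation}\label{eq:cong}
y\equiv f(x) \Mod{F}
\end{equation}
can have when $x$ and $y$ are confined to short intervals. Over the integers, Cilleruelo, Garaev, Ostafe and Shparlinski~\cite{CGOS} related this question to Vinogradov's mean value theorem, and Kerr and Mohammadi~\cite{KM} sharpened their results by means of transference theorems for lattices. Over $\F_q[T]$, a bound of Cilleruelo and Shparlinski~\cite{CS} was improved by Bagshaw and Kerr~\cite[Theorem~2.1]{BK}, who obtained the analogue of the Kerr--Mohammadi estimate. Their proof rests on three inputs:
\begin{enumerate}
\item Mahler's theory of successive minima and dual lattices~\cite{M}, which they extend to count lattice points in convex bodies;
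\item Wooley's form of the main conjecture in Vinogradov's mean value theorem over function fields~\cite{W}, which is the source of their hypothesis $\operatorname{char}\F_q>d$;
\item Sedunova's analogue~\cite{S} of the Bombieri--Pila theorem~\cite{BP}.
\end{enumerate}
The purpose of this paper is to prove their theorem from first principles, without any of these.

The closest earlier argument that we know of is due to Letendre~\cite[Theorem~1.1]{L}, who counts integer points near the graph of a real polynomial by the method of Huxley and Sargos~\cite{HS}. From these works we take the basic dichotomy: nearby solutions either lie on a single graph of degree at most $d$, called a \emph{major arc}, or produce a non-zero determinant which forces them apart. Letendre sorts the major arcs by their number of points and by their denominator, counts roots of a congruence modulo each denominator, and shows that the arcs are well spaced. Here these steps are replaced by a single inequality, Lemma~\ref{lem:key}, in which the denominator of the arc does not appear. Since intervals in $\F_q[T]$ are nested, we need to apply it to only one arc.

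\subsection{Overview}
The paper is arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:results} states the estimate and compares it with~\cite{BK}.
\item Section~\ref{sec:prelim} attaches a length $L$ to a finite set. This length controls both the size of the set and the growth of polynomials that are small on it.
\item Section~\ref{sec:global} counts solutions which all lie on one graph of degree $d$.
\item Section~\ref{sec:local} shows that an interval containing a solution off a graph contains few solutions on it.
\item Section~\ref{sec:proof} completes the proof by passing repeatedly to the most populated subinterval.
\end{enumerate}

\subsection{Notation}
Throughout, $q$ is a prime power, $d$ is a positive integer and
$$D=d(d+1)/2.$$
We use the absolute value on $\F_q(T)$ given by $|a/b|=q^{\deg a-\deg b}$ and $|0|=0$. It satisfies $|a+b|\le\max\{|a|,|b|\}$. For a finite set $\cY\subseteq\F_q[T]$, we write $\#\cY$ for its cardinality and $\diam\cY$ for the largest value of $|x-x'|$ with $x,x'\in\cY$.

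For $n\ge0$, let $\cI_n=\{x\in\F_q[T]:|x|<q^n\}$. An \emph{interval of length $q^n$} is a coset of $\cI_n$. It is a single point if $n=0$. Otherwise it has diameter $q^{n-1}$ and is the disjoint union of $q$ intervals of length $q^{n-1}$.

The Vandermonde determinant is
$$V(x_0,\dots,x_k)=\prod_{0\le i<j\le k}(x_j-x_i).$$
If the $x_i$ lie in a set of diameter at most $\rho$, then its absolute value is at most $\rho^{k(k+1)/2}$.

\section{Statement of results}\label{sec:results}

Let $C_{F,f}(m;s_1,s_2)$ denote the number of solutions to~\eqref{eq:cong} with $x\in s_1+\cI_m$ and $y\in s_2+\cI_m$.

\begin{thm}\label{thm:main}
Let $F\in\F_q[T]$ have degree $r$, let $1\le m\le r$ be an integer, and let $f(t)=a_dt^d+\dots+a_0\in\F_q[T][t]$ with $\gcd(a_d,F)=1$. For all $s_1,s_2\in\F_q[T]$,
$$C_{F,f}(m;s_1,s_2)\le d^2q^{m+1-2(r-m)/(d^2+d)}+d^2(d+1)\,m\,q^{m/d+2}.$$
\end{thm}

For fixed $d$, the factors $d^2q$ and $d^2(d+1)mq^2$ are $q^{o(m)}$ as $m\to\infty$. Hence
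$$C_{F,f}(m;s_1,s_2)\le q^{m+2m/(d^2+d)-2r/(d^2+d)+o(m)}+q^{m/d+o(m)},$$
which is the bound of~\cite[Theorem~2.1]{BK}. As there, $F$ need not be irreducible.

If $m\le 2r/(d^2+1)$, then Theorem~\ref{thm:main} gives
$$C_{F,f}(m;s_1,s_2)\ll_{d,q} mq^{m/d}.$$
This is sharp apart from the factor $m$, since $y=x^d$ has $q^{\lceil m/d\rceil}$ solutions in $\cI_m^2$.

\begin{rem}
Theorem~\ref{thm:main} holds in every characteristic. This extension was anticipated in~\cite[Remark~2.3]{BK} as a consequence of a mean value theorem in small characteristic. The other counting problems of~\cite{BK} are not considered here.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{The spread of a set}
Let $\cY\subseteq\F_q[T]$ be finite with $\#\cY\ge d+1$. Its \emph{spread} is the largest number $L$ such that $\cY$ contains $d+1$ elements whose mutual distances are all at least $L$. Thus $L$ is a power of $q$ and $1\le L\le\diam\cY$.

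\begin{lem}\label{lem:count}
Let $\cY$ have spread $L$. Suppose that $k\ge1$ and $\rho>0$, and that every subset of $\cY$ with $k+1$ elements has diameter at least $\rho$. Then
$$\#\cY\le dk\max\{1,qL/\rho\}.$$
\end{lem}

\begin{proof}
Elements of distinct intervals of length $qL$ are more than $L$ apart, so $\cY$ meets at most $d$ such intervals. Let $n\ge0$ be the least integer with $q^n\ge\rho$. Each interval of length $qL$ is covered by at most $\max\{1,qL/\rho\}$ intervals of length $q^n$. Each of the latter has diameter less than $\rho$, and so contains at most $k$ elements of $\cY$.
\end{proof}

\subsection{Interpolation}
Let $x_0,\dots,x_d\in\F_q[T]$ be distinct and put $V=V(x_0,\dots,x_d)$. Let $V_i(t)\in\F_q[T][t]$ be obtained from $V$ by replacing $x_i$ with $t$. For $g\in\F_q(T)[t]$ of degree at most $d$, Lagrange's formula reads
\begin{equation}\label{eq:lagrange}
g(t)=\sum_{i=0}^d g(x_i)\prod_{j\ne i}\frac{t-x_j}{x_i-x_j}=\frac1V\sum_{i=0}^d g(x_i)V_i(t).
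\end{equation}
The following use of this formula is standard; compare~\cite[Section~3]{KT}.

\begin{lem}\label{lem:growth}
Let $\cY$ have spread $L$. Let $g\in\F_q(T)[t]$ have degree at most $d$ and satisfy $|g(x)|\le H$ for all $x\in\cY$. Then:
\begin{enumerate}
\item[(a)] the coefficient $c$ of $t^d$ in $g$ satisfies $|c|\le H/L^d$;
\item[(b)] if $z\in\F_q[T]$ and $\diam(\cY\cup\{z\})\le R$, then $|g(z)|\le H(R/L)^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the first equality in~\eqref{eq:lagrange} with $x_0,\dots,x_d\in\cY$ at mutual distances at least $L$, and use the ultrametric inequality.
\end{proof}

\section{Counting solutions to equations}\label{sec:global}

We need a bound of Bombieri--Pila type only for the graph of a polynomial, where it has a short direct proof. The determinant below is a familiar one: see~\cite{BP}, the work of Konyagin and Steger~\cite{KS} and Coppersmith~\cite{C} on polynomial congruences, and especially~\cite[Lemma~2.5]{L}.

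\begin{lem}\label{lem:graph}
Let $g\in\F_q(T)[t]$ have degree exactly $d$, let $m\ge1$, and let $\cY=\{x\in\cI_m: g(x)\in\cI_m\}$. Then
$$\#\cY\le d^2(d+1)\,m\,q^{m/d+2}.$$
\end{lem}

\begin{proof}
We may assume $\#\cY\ge d+1$. Let $c$ be the leading coefficient of $g$. Applying~\eqref{eq:lagrange} at $d+1$ elements of $\cY$ shows that $Vc$ is a non-zero element of $\F_q[T]$. Hence
\begin{equation}\label{eq:clower}
|c|\ge |V|^{-1}\ge q^{-mD}.
\end{equation}

Put $k=2mD$. For $0\le j\le k$, write $j=de_j+u_j$ with $0\le u_j<d$. The polynomial $P_j(t)=t^{u_j}g(t)^{e_j}$ has degree $j$ and leading coefficient $c^{e_j}$, and it maps $\cY$ into $\F_q[T]$. If $x_0,\dots,x_k\in\cY$ are distinct, then column operations give
$$\det\big(P_j(x_i)\big)_{0\le i,j\le k}=c^E\,V(x_0,\dots,x_k),\qquad E=\sum_{j=0}^k e_j.$$
This is a non-zero element of $\F_q[T]$. Writing $\rho=\diam\{x_0,\dots,x_k\}$ and $N=k(k+1)/2$, we obtain $|c|^E\rho^N\ge1$.

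Now $N/d-E=\sum_{j=1}^k u_j/d$ lies between $0$ and $k$. So by~\eqref{eq:clower},
$$\big(|c|^{1/d}\rho\big)^N\ge|c|^{N/d-E}\ge q^{-mDk}\ge q^{-N}.$$
Thus any $k+1$ distinct elements of $\cY$ form a set of diameter at least $q^{-1}|c|^{-1/d}$. By Lemma~\ref{lem:growth}(a), the spread $L$ of $\cY$ satisfies $L|c|^{1/d}\le q^{m/d}$. Lemma~\ref{lem:count} now gives $\#\cY\le dkq^{m/d+2}$, as required.
\end{proof}

\section{Counting solutions to congruences}\label{sec:local}

Let $F$, $f$, $m$ and $r$ be as in Theorem~\ref{thm:main}. Let $\cX$ be the set of $x\in\cI_m$ for which~\eqref{eq:cong} has a solution $y\in\cI_m$. As $m\le r$, this solution is unique, and we denote it by $y(x)$.

Call a subset of $\cX$ \emph{flat} if $y(x)$ agrees on it with some $g\in\F_q(T)[t]$ of degree at most $d$. By interpolation, every subset with at most $d+1$ elements is flat.

Suppose that such a polynomial $g$ agrees with $y(x)$ at distinct points $x_0,\dots,x_d\in\cX$, and let $V=V(x_0,\dots,x_d)$. Applying~\eqref{eq:lagrange} to both $g$ and $f$ shows that $Vg\in\F_q[T][t]$ and that
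\begin{equation}\label{eq:lift}
Vg(t)=\sum_{i=0}^d y(x_i)V_i(t)\equiv\sum_{i=0}^d f(x_i)V_i(t)=Vf(t)\Mod{F},
\end{equation}
coefficient by coefficient. This is the only way in which the congruence enters the proof.

\begin{lem}\label{lem:key}
Suppose that $\cZ\subseteq\cX$ is not flat and that $\diam\cZ\le R$. Then every flat subset $\cY$ of $\cZ$ satisfies
$$\#\cY\le d^2qR/K,\qquad\text{where } K=q^{(r-m)/D}.$$
\end{lem}

\begin{proof}
We may assume that $\cY$ is a maximal flat subset of $\cZ$. Then $\#\cY\ge d+1$ and $\cY\ne\cZ$. Let $g$ be the polynomial of degree at most $d$ that agrees with $y(x)$ on $\cY$, and fix $z\in\cZ\setminus\cY$. By maximality, $y(z)\ne g(z)$.

Let $L\le R$ be the spread of $\cY$. Since $|y(z)|\le q^m$ and $d\le D$, Lemma~\ref{lem:growth}(b) gives
\begin{equation}\label{eq:miss}
|y(z)-g(z)|\le q^m(R/L)^d\le q^m(R/L)^D.
\end{equation}

Now take any distinct $x_0,\dots,x_d\in\cY$, forming a set of diameter $\rho$, and let $V=V(x_0,\dots,x_d)$. By~\eqref{eq:lift},
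$$\Delta=V\cdot\big(y(z)-g(z)\big)=Vy(z)-\sum_{i=0}^d y(x_i)V_i(z)$$
is a non-zero multiple of $F$, so $|\Delta|\ge q^r$. The second expression for $\Delta$ gives $q^r\le q^mR^D$, that is, $R\ge K$. The first expression and~\eqref{eq:miss} give
$$q^r\le q^m(\rho R/L)^D,\qquad\text{that is,}\qquad \rho\ge LK/R.$$
Lemma~\ref{lem:count} with $k=d$ therefore yields
\[
\#\cY\le d^2\max\{1,qR/K\}=d^2qR/K.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Replacing $f(t)$ by $f(t+s_1)-s_2$ does not change $a_d$, so we may take $s_1=s_2=0$. We then have to bound $\#\cX$, and we may assume that $\#\cX\ge d+1$.

\medskip
\textit{Case I: $\cX$ is not flat.}
Put $\cJ_m=\cI_m$. For $n=m-1,\dots,0$ in turn, let $\cJ_n$ be one of the $q$ intervals of length $q^n$ in $\cJ_{n+1}$ containing the most elements of $\cX$. The sets $\cX_n=\cX\cap\cJ_n$ satisfy
$$\#\cX\le q^{m-n}\,\#\cX_n.$$
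Since $\cX_0$ is flat and $\cX_m$ is not, there is some $0\le n<m$ for which $\cX_n$ is flat and $\cX_{n+1}$ is not. As $\diam\cX_{n+1}\le q^n$, Lemma~\ref{lem:key} gives $\#\cX_n\le d^2q^{n+1}/K$. Hence
$$\#\cX\le d^2q^{m+1}/K=d^2q^{m+1-2(r-m)/(d^2+d)}.$$

\medskip
\textit{Case II: $\cX$ is flat.}
Let $g$ be the polynomial of degree at most $d$ that agrees with $y(x)$ on $\cX$. If $\deg g=d$, then Lemma~\ref{lem:graph} gives
$$\#\cX\le d^2(d+1)\,m\,q^{m/d+2}.$$

If $\deg g<d$, take any distinct $x_0,\dots,x_d\in\cX$ and compare the coefficients of $t^d$ in~\eqref{eq:lift}. We find that $F$ divides $a_dV$, and therefore divides $V$. Since $V\ne0$, these $d+1$ points form a set of diameter at least $q^{r/D}$. The spread of $\cX$ is at most $q^{m-1}$, so Lemma~\ref{lem:count} with $k=d$ gives
$$\#\cX\le d^2\max\{1,q^{m-r/D}\}.$$
Here $d^2$ is at most the second term of the claimed bound, and $d^2q^{m-r/D}$ is at most the first. This completes the proof. \qed

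\end{document}
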